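\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Minimal normal coverings of alternating groups of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma(A_n)$ be the least number of proper subgroups of $A_n$ whose conjugates cover the group. For odd $n$ we give an explicit upper bound $g(n)$, depending on the prime divisors of $n$, and prove that it is the exact value of $\gamma(A_n)$ for more than half of all odd integers. These include almost all odd multiples of $3$, all sufficiently large odd prime powers, and all $n$ for which $\phi(n)/n$ is close to $1$. Along all odd integers we have $\gamma(A_n)\geq(6/7-o(1))g(n)$. The main tool is an inequality of Kneser type for zero-sum triples which generate a cyclic group.
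\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite non-cyclic group. A set of proper subgroups of $G$ is a \emph{basic set} if every element of $G$ is conjugate to an element of one of them. Its members are called \emph{components}, and their conjugates form a \emph{normal covering} of $G$. The least size of a basic set is denoted by $\gamma(G)$.

Bubboloni and Praeger \cite{BP} proved that $\gamma(S_n)$ and $\gamma(A_n)$ lie between constant multiples of $\phi(n)$ and of $n$. When $n$ has at most two prime divisors they found the exact value for $S_n$ with $n$ odd and for $A_n$ with $n$ even. For $A_n$ with $n$ odd, the subject of this paper, they obtained
\[
\phi(n)/4\leq\gamma(A_n)\leq (n+3)/3,
\]
and asked for the exact value in prime degree. Bubboloni, Praeger and Spiga proved linear lower bounds \cite{BPS1,BPS3}. In \cite{BPS2} they conjectured formulas for $S_n$ and for $A_n$ with $n$ even. They made no prediction for $A_n$ with $n$ odd, and posed the case of odd prime powers as part of their Problem~2.

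The closest earlier work is that of Eberhard and Mellon \cite{EM}, who related $\gamma(A_n)$ to subsets of $\Z/n\Z$ containing no $x,y,x+y$ with $\gcd(x,y,n)=1$. For odd $n$ with least prime divisor $p_1$ they proved
\[
\gamma(A_n)\geq \frac n6-o(n)\qquad\text{and}\qquad
\gamma(A_n)\geq \frac n3-O\big(np_1^{-1/3}+n^{2/3+o(1)}\big).
\]
They also showed that $\gamma(A_p)=\lfloor (p+1)/3\rfloor$ for primes $p>36$ not of the form $(q^d-1)/(q-1)$. We start from their reduction.

These numbers have a meaning in Galois theory. An integer polynomial with Galois group $G$ which has a root modulo every prime, but no rational root, has at least $\gamma(G)$ irreducible factors (see \cite[Section 1.1]{BP}). Each lower bound below therefore applies to such polynomials with group $A_n$.

\subsection{Main results}

For odd $n\geq5$ define $g(n)$ by Table~\ref{tbl}. There $q$ is the least prime divisor of $n$ greater than $3$, and $p$ is the least prime divisor of $n$ congruent to $2$ modulo $3$.

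\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{cll}\hline
Line&Conditions on $n$&$g(n)$\\ \hline
1&$3\mid n$, and either $9\nmid n$ or $5\mid n$&$\frac n3\big(1-\frac1q\big)+2$\\
2&$9\mid n$ and $5\nmid n$&$\frac{5n}{18}+\frac12$\\
3&$3\nmid n$ and $p$ exists&$\frac n3\big(1-\frac1{2p}\big)+\frac12$\\
4&every prime divisor of $n$ is $1$ modulo $3$&$\frac{n-1}3$\\ \hline
\end{tabular}
\medskip
\caption{The function $g(n)$.}\label{tbl}
\end{table}

\begin{thmA}
For every odd $n\geq5$ we have $\gamma(A_n)\leq g(n)$.
\end{thmA}

Line 1 is due to \cite{BPS2}, the prime case of line 4 is due to \cite{EM}, and line 3 comes from the classical largest sum-free sets \cite{DY}. Line 2 and the composite case of line 4 need new coverings. Our main result is the matching lower bound.

\begin{thmB}
The equality $\gamma(A_n)=g(n)$ holds for all but finitely many odd $n$ in each of the following families:
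\begin{description}
\item[(a)] the multiples of $3\ell$, for any fixed odd prime $\ell$;
\item[(b)] the integers $pm$, where $p\equiv2\pmod 3$ is any fixed odd prime and $m$ has no prime divisor less than $2p$;
\item[(c)] the set of all prime powers;
\item[(d)] the integers with $\phi(n)\geq(1-c_0)n$, where $c_0>0$ is an absolute constant.
\end{description}
\end{thmB}

Apart from finitely many degrees, part (c) answers the question of \cite{BP} on prime degrees, including those left open in \cite{EM}, and the alternating part of \cite[Problem 2]{BPS2}.

\begin{corC}
We have $\gamma(A_n)=g(n)$ for almost all odd multiples of $3$, and for a set of lower density greater than $1/2$ among the odd integers.
\end{corC}

We also have a lower bound which is uniform over all odd degrees.

\begin{thmD}
Let $n\to\infty$ through odd integers. If $3\mid n$ then $\gamma(A_n)=g(n)+o(n)$. If $3\nmid n$ and $q$ is the least prime divisor of $n$, then
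\[
\gamma(A_n)\geq\frac n3\Big(1-\frac1q\Big)-o(n).
\]
In particular $\gamma(A_n)\geq(6/7-o(1))g(n)$.
\end{thmD}

We do not determine $\gamma(A_n)$ for every large odd $n$. The equality in Theorem B cannot hold for all of them, since $\gamma(A_{3q})\leq q=g(3q)-1$ for primes $q\geq5$ by \cite[Proposition 7.6]{BP}. We expect that it holds for all large $n$ coprime to $6$, but we cannot prove this even asymptotically, for instance for multiples of $91$. We give no explicit bounds for the exceptions in Theorem B.

\section{Number theoretic preliminaries}

We write $\Z_n=\Z/n\Z$, and $\mu(A)$ for the density of a set $A$ in its ambient group. In this section $G$ is a cyclic group of odd order. A \emph{triple} always means an ordered triple $(x,y,z)$ with $x+y+z=0$. It is \emph{coprime} if it generates $G$, and \emph{admissible} if it lies in no subgroup $\ell G$ with $\ell\geq5$ a prime divisor of $|G|$. We call $(A,B,C)$ \emph{free} if $A\times B\times C$ contains no admissible triple. A set $A$ is \emph{symmetric} if $A=-A$.

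We use the following results; see \cite{Na} for the first two.
\begin{itemize}
\item[i)] \emph{Kneser's theorem.} If $A,B\neq\varnothing$ and $H$ is the stabilizer of $A+B$, then $|A+B|\geq|A+H|+|B+H|-|H|$. Hence, if $A\times B\times C$ is nonempty and contains no triple, then for some proper subgroup $H$ the same holds for $A+H$, $B+H$, $C+H$, and the sizes of these sets add up to at most $|G|+|H|$.
\item[ii)] \emph{Vosper's theorem.} If $p$ is prime, $M\subseteq\Z_p$ and $3\leq|M+M|=2|M|-1\leq p-2$, then $M$ is an arithmetic progression.
\item[iii)] \emph{Green's removal lemma} \cite{Gr}. If $A\times B\times C$ contains $o(|G|^2)$ triples, then all of them can be destroyed by deleting $o(|G|)$ elements from each set.
\end{itemize}

Our aim is a version of i) for free sets. We compress along subgroups of prime order, a familiar method for sumset inequalities (compare \cite{BL}). The next lemma provides the inductive step.

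\begin{lemma}\label{seq}
Let $e=1$ and $\ell\geq3$, or $e=2$ and $\ell\geq7$, and let $\Lambda\geq1+e/\ell$. Let $(a_i),(b_j),(c_k)$ be nonzero non-increasing sequences in $[0,1]$ of length $\ell$. If $e=2$, suppose that each has sum at least $2/(\ell+2)$. Suppose that $a_i+b_j+c_k\leq\Lambda$ whenever the three terms are positive and $i+j+k>\ell+e$. Then the sum $\Sigma$ of all $3\ell$ terms is at most $\ell\Lambda$.
\end{lemma}

\begin{proof}
Let the sequences have $I\leq J\leq K$ positive terms respectively, and put $s=I+J+K-\ell-e$. We may assume that $s\geq1$. Note that $s+e\leq I+J$. Give the positive terms $a_i,b_j,c_k$ the \emph{depths} $I-i,J-j,K-k$. Two or three positive terms from different sequences, of total depth at most $s-1$, have sum at most $\Lambda$.

Given $2\leq w\leq I+J$, put $v=\min(\lfloor w/2\rfloor,I)$ and $u=w-v$, so that $1\leq v\leq u\leq J$. For $0\leq i<u$ pair the $b$-term of depth $i$ with the $c$-term of depth $u-1-i$. Attach the $a$-terms of depths $0,\dots,v-1$ to different pairs, and leave all other positive terms single. This divides the positive terms into $\ell+e+s-w$ parts.

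Take $w=s+1$. Every part which is not single has depth at most $s-1$. If $e=1$ there are $\ell$ parts and we are done, so let $e=2$. If $s\leq3$ then $u\leq3<\ell/2$, and
\[
\Sigma\leq u\Lambda+\ell+1-u=\ell\Lambda+1-(\ell-u)(\Lambda-1)\leq\ell\Lambda.
\]

If $s\geq4$ and $I\geq3$, take $w=s+2$ instead, so that $v\geq3$ and there are $\ell$ parts. Exchange the $c$-terms of the first two pairs, which then have depths $u-2$ and $u$. Attach to them the $a$-terms of depths $v-1$ and $0$ respectively. Again every part which is not single has depth at most $s-1$, so $\Sigma\leq\ell\Lambda$.

Finally let $s\geq4$ and $I\leq2$. Put $a=a_1+a_2\geq2/(\ell+2)$ and $N=J+K-\ell\geq4$. If $a\leq Na_2$, form the $N$ pairs of positive terms $b_j,c_k$ with $j+k=\ell+1$. This gives $\Sigma\leq a+N(\Lambda-a_2)+\ell-N\leq\ell\Lambda$. Otherwise $a_1>(1-1/N)a$, so $(N-1)a_1-a\geq(N-3)a$. The $N-1$ pairs with $j+k=\ell+2$ now give
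\begin{align*}
\Sigma&\leq a+(N-1)(\Lambda-a_1)+\ell-N+2\\
&\leq\ell\Lambda+1-(\ell-N+1)(\Lambda-1)-(N-3)a
\leq\ell\Lambda+1-\frac{2(\ell-2)}{\ell+2}\leq\ell\Lambda.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{kneser}
Let $r\geq7$, and suppose that every prime divisor of $|G|$ other than $3$ is at least $r$. Let $\Lambda\geq1+2/r$, with $\Lambda\geq4/3$ if $3$ divides $|G|$. Let $f_1,f_2,f_3:G\to[0,1]$ have means at least $1/r$. Suppose that
\[
f_1(x)+f_2(y)+f_3(z)\leq\Lambda
\]
for each admissible triple at which all three values are positive. Then the three means add up to at most $\Lambda$.
\end{proposition}

\begin{proof}
Let $\ell$ be the largest prime divisor of $|G|$. Put $\theta(G)=0$ if $G$ is a $3$-group, and $\theta(G)=1/r-1/(\ell+2)$ otherwise. We use induction on $|G|$, assuming only that the means exceed $\theta(G)$. The case $|G|=1$ is clear.

Let $K$ be the subgroup of order $\ell$. If $\ell=3$ or $\ell^2$ divides $|G|$, put $e=1$ and $\theta=\theta(G)$. Otherwise put $e=2$ and $\theta=1/r-1/\ell$. In both cases
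\[
\theta\geq\theta(G/K)\qquad\text{and}\qquad\Lambda\geq1+e/\ell+2\theta.
\]
For a coset $x\in G/K$ let $f_{\nu,i}(x)$ be the $i$th largest value of $f_\nu$ on $x$.

Consider subsets of sizes $i,j,k\geq1$, with $i+j+k>\ell+e$, of three cosets which form an admissible triple in $G/K$. If $e=2$, discard from the largest subset its element of $\ell G$, if it has one. By Kneser's theorem in $K$ the subsets still contain a triple, and this triple is admissible in $G$. It follows that $f_{1,i},f_{2,j},f_{3,k}$ satisfy the displayed hypothesis on $G/K$. By induction their means satisfy $a_i+b_j+c_k\leq\Lambda$, provided that all three exceed $\theta$.

Now replace each term $t$ of these three sequences by $\max(t-\theta,0)/(1-\theta)$, and replace $\Lambda$ by $(\Lambda-3\theta)/(1-\theta)\geq1+e/\ell$. Each new sequence has sum greater than $\ell(\theta(G)-\theta)$, which equals $2/(\ell+2)$ when $e=2$. Lemma~\ref{seq} completes the induction.
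\end{proof}

Small sets are handled by a separate estimate.

\begin{lemma}\label{small}
Let $r\geq5$ be odd, and suppose that every prime divisor of $|G|$ other than $3$ is at least $r$. If $(A,B,C)$ is free, then
\[
\tfrac23(r-1)\min(\mu(A),1/r)+\mu(B)+\mu(C)\leq2.
\]
\end{lemma}

\begin{proof}
Let $\psi(x)$ be the proportion of $y\in G$ for which $(x,y,-x-y)$ is admissible. Then $\mu(B)+\mu(C)\leq2-\psi(x)$ for every $x\in A$. The mean of $1/\psi$ is the product of $1+1/(\ell(\ell-1))$ over the primes $\ell\geq5$ dividing $|G|$. This is at most
\[
\prod_{m\geq r,\ m\text{ odd}}\Big(\frac{m(m-1)}{(m-2)(m+1)}\Big)^{1/2}
=\Big(\frac{r-1}{r-2}\Big)^{1/2}\leq1+\frac1{2(r-2)}.
\]
Put $\kappa=\frac23(r-1)$ and $\alpha=\min(\mu(A),1/r)$, and assume $\alpha>0$. If $\psi<\kappa\alpha$ throughout $A$, then the mean of $1/\psi-1$ exceeds $1/\kappa-\alpha\geq1/\kappa-1/r\geq1/(2(r-2))$, a contradiction.
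\end{proof}

\begin{corollary}\label{corq}
Let $q\geq5$ be prime. Suppose that every prime divisor of $|G|$ is at least $q$, except that $3$ may divide $|G|$ if $q=5$. If $(A,B,C)$ is free and each set has density at least $1/(q+1)$, then
\[
\mu(A)+\mu(B)+\mu(C)\leq1+2/q.
\]
If $q$ divides $|G|$, and the sets have densities $a_0,b_0,c_0$ within $qG$, then we may subtract $(3-a_0-b_0-c_0)/(2q^2)$ from the right side.
\end{corollary}

\begin{proof}
If $q\nmid|G|$, apply Proposition~\ref{kneser} with $r=q+2$ to the indicator functions. Otherwise write $G=P\times G'$, where $P$ is the Sylow $q$-subgroup. Nonempty fibres $A',B',C'\subseteq P$ over an admissible triple of $G'$ satisfy
\[
\mu(A')+\mu(B')+\mu(C')\leq1+1/q+\mu(C'\cap qP).
\]
Indeed, if $C'\not\subseteq qP$ we apply Kneser's theorem with $C'\setminus qP$. If $C'\subseteq qP$, any one element of $C'$ shows that $\mu(A')+\mu(B')\leq1+1/q$. The same bound holds with $A'$ or $B'$ in the last term.

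Put $\varepsilon=1/(2q)$, and give a fibre $F$ the weight $\mu(F)-\varepsilon\mu(F\cap qP)$. The three weights add up to at most $\Lambda=1+(2-3\varepsilon)/q$. We have $\Lambda\geq1+2/(q+2)$, and $\Lambda\geq4/3$ if $q=5$. The mean weights are at least $1/(q+1)-\varepsilon/q\geq1/(q+2)$. Now apply Proposition~\ref{kneser} to $G'$ with $r=q+2$.
\end{proof}

\section{Group theoretic preliminaries}

From now on $n$ is odd. We write $[x_1,\dots,x_k]$ for the type of a permutation with these cycle lengths. For a divisor $1<d<n$ of $n$ put $W_d=S_d\wr S_{n/d}$.

Represent the nonzero elements of $\Z_n$ by $1,\dots,n-1$. For a triple of nonzero elements, either its entries or their negatives add up to $n$, and so form a type of even permutations. A subgroup \emph{covers} the triple if it contains a permutation of this type. The next lemma is well known (see \cite[Section 4]{BPS2}).

\begin{lemma}\label{imp}
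The group $W_d$ contains every type whose entries are all divisible by $d$ or all divisible by $n/d$. Its other types with three entries are those of the form
\[
[eu,\ e(d-u),\ n-ed],\qquad 0<u<d,\quad 0<e<n/d.
\]
\end{lemma}

\begin{proof}
All these types clearly occur. An element with three cycles induces one, two or three cycles on the blocks. In the first and last cases its cycle lengths are divisible by $n/d$ and by $d$ respectively. In the second case two of its cycles share $e$ blocks, meeting each of them in $u$ and $d-u$ points.
\end{proof}

Thus a coprime triple covered by $W_d$ is, in some order,
\begin{equation}\label{pivot}
(-ed,\ eu,\ e(d-u)),\qquad 0<u<d,\quad 0<|e|<n/d,
\end{equation}
with $\gcd(e,n)=\gcd(u,d)=1$. We call $-ed$ a \emph{pivot} of the triple. A pivot $x$ determines $d=\gcd(x,n)$ and leaves at most two choices for $e$, which differ by $n/d$. If $x$ is one of the other entries, then $e$ divides $x$ or $n-x$. By the divisor bound, a given $x$ occurs in this way in at most $n^{o(1)}$ triples.

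\begin{lemma}\label{prim}
Let $n$ be large, and let $H$ range over the primitive groups of degree $n$ not containing $A_n$.
\begin{description}
\item[(a)] Together these groups cover $O(\log^2n)$ coprime triples.
\item[(b)] Given $H$ and $x$, at most two coprime triples $(x,y,z)$ are covered by $H$. Here, if $n$ is the square of a prime, we count only triples in which $y$ and $z$ are units.
\item[(c)] Every nontrivial element of $H$ moves at least $2(\sqrt n-1)$ points.
\end{description}
\end{lemma}

\begin{proof}
Part (c) is due to Liebeck and Saxl \cite{LS}. For the rest we use the classification in \cite{GMPS1,GMPS2}; see also \cite[Lemma 7.1]{BPS3} and \cite[Lemma 3.2]{EM}. For large odd $n$, a type in $H$ with three entries of greatest common divisor $1$ arises in one of two ways.
\begin{itemize}
\item $H$ is affine, and the type is $[1,\frac{n-1}2,\frac{n-1}2]$, or is $[1,p-1,p(p-1)]$ with $n=p^2$ and $p$ prime.
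\item $H$ has socle $PSL_k(q)$ with $n=v_k$, and the type is $[v_i,v_{k-i},n-v_i-v_{k-i}]$ with $1\leq i\leq k/2$, where $v_i=(q^i-1)/(q-1)$.
\end{itemize}
This gives (a), and also (b) for affine groups. In the second case $v_{k-i}<v_i+v_{k-i}<v_{k-i+1}$, so the sets $\{v_i,v_{k-i},v_i+v_{k-i}\}$ are pairwise disjoint. Their elements are less than $n/2$, except that $v_1+v_{k-1}=n-v_{k-1}$ when $q=2$. Hence $\pm x$ occurs in at most one of the types.
\end{proof}

\section{Basic facts on normal coverings}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem A]
Line 1 is \cite[Proposition 3.1]{BPS2}, and line 4 for prime $n$ is \cite[Proposition 2.3]{EM}. In the other cases we choose a symmetric set $X\subseteq\Z_n\setminus\{0\}$, and take the groups $S_k\times S_{n-k}$ with $1\leq k<n/2$ and $k\notin X$, together with one transitive group containing an $n$-cycle. All these groups contain odd permutations. So their intersections with $A_n$ form a basic set, of size $(n+1-|X|)/2$, as soon as every even type occurs in one of them. We need only check types with at least three entries whose proper nonempty subsums all lie in $X$.

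For line 2 let $X$ consist of the classes $\pm1,\pm3$ modulo $9$. Every triple in $X$ consists of multiples of $3$, so the remaining types lie in $W_3$.

For line 3 let $X$ consist of the $(p+1)/3$ classes modulo $p$ in $(p/3,2p/3)$. It contains no triple, and we use $W_p$, or $AGL_1(p)$ if $n=p$.

For line 4 choose a divisor $1<d<n$, and let $X$ consist of $d$, $n-d$ and the integers in $(0,n)$ congruent to $2$ modulo $3$. Then $|X|=(n+5)/3$. Reduction modulo $3$ shows that a type with three entries in $X$ is $[d,d,n-2d]$ or $[u,d-u,n-d]$. Both lie in $W_d$. Suppose that a remaining type has at least five entries $x_1\leq x_2\leq\cdots$. Grouping them as $x_1$, $x_2$ and the rest gives $x_1+x_2\geq d$. Grouping them as $x_1$, $x_2+x_3$ and the rest gives $x_1+x_2+x_3=d$, a contradiction.
\end{proof}

\subsection{The set attached to a covering}

Fix a basic set of $A_n$ of least size, consisting of maximal subgroups. Suppose that it has $t_1$ imprimitive and $t_2$ primitive components. Then $t=t_1+t_2\geq1$, because $A_n$ contains $n$-cycles. Following \cite{EM}, let $X\subseteq\Z_n\setminus\{0\}$ be the symmetric set of all $k$ for which no component is conjugate to $(S_k\times S_{n-k})\cap A_n$. Then
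\begin{equation}\label{count}
\gamma(A_n)=(n-1-|X|)/2+t.
\end{equation}
Every triple in $X$ is covered by a transitive component. Hence $X$ contains at most $n^{1+o(1)}$ coprime triples, by Lemmas~\ref{imp} and~\ref{prim}. If $\gamma(A_n)<g(n)$, then
\begin{equation}\label{big}
|X|\geq N(n)+2t,
\end{equation}
where $N(n)=n+1-2g(n)$. In the four lines of Table~\ref{tbl} this number is
\[
\frac n3+\frac{2n}{3q}-3,\qquad\frac{4n}9,\qquad\frac n3+\frac n{3p},\qquad\frac{n+5}3.
\]
To prove Theorem B we assume \eqref{big} along an infinite sequence of degrees and derive a contradiction. Asymptotic notation refers to this sequence, and we pass to subsequences freely.

The first of the next two lemmas replaces $X$ by a set with no coprime triples. It does not require \eqref{big}.

\begin{lemma}\label{model}
As $n\to\infty$ we can find $L\to\infty$, a prime $\ell>n$, and a symmetric set $X^*\subseteq\Z_{n_1\ell}$ with no coprime triple, where $n_1$ is the largest divisor of $n$ composed of primes at most $L$, with the following property. For each fixed divisor $Q$ of $n$, the densities of $X$ and $X^*$ in each class modulo $Q$ differ by $o(1)$.
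\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. By Kneser's theorem and the removal lemma there is $\eta>0$ with this property: in a cyclic group whose order has no prime divisor below $1/\varepsilon$, three sets with densities at least $\varepsilon$ and total density above $1+3\varepsilon$ contain a proportion at least $\eta$ of all triples. Fix an integer $L>\max(1/\varepsilon,2/\eta)$, and write $\Z_n=\Z_{n_1}\times\Z_{n_2}$. At most a proportion $1/L$ of the triples in $\Z_{n_2}$ are not coprime.

Let $F(a)$ be the density of the fibre of $X$ over $a\in\Z_{n_1}$, and put $F'=\varepsilon\max(\lfloor F/\varepsilon\rfloor-1,0)$. Call a coprime triple in $\Z_{n_1}$ \emph{bad} if the three values of $F'$ are positive with sum above $1$. Each bad triple lifts to at least $\eta n_2^2/2$ coprime triples in $X$, so there are $o(n_1^2)$ bad triples. Badness depends only on the values of $F'$ and on residues modulo the primes dividing $n_1$, and these data divide $\Z_{n_1}$ into boundedly many cells. Apply the removal lemma to each bad combination of three cells. After setting $F'=0$ on a symmetric set of size $o(n_1)$, no bad triple remains.

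Now let $X^*$ consist of the pairs $(a,y)\in\Z_{n_1}\times\Z_\ell$, with $0\leq y<\ell$, such that $|y/\ell-1/2|<F'(a)/2$. A coprime triple in $X^*$ would project to a bad triple. The densities in question differ by at most $2\varepsilon+o(1)$. Finally let $\varepsilon$ tend to $0$ sufficiently slowly.
\end{proof}

The second lemma turns approximate information into an equality.

\begin{lemma}\label{exact}
Let $Q$ be a fixed divisor of $n$, and let $X_0\subseteq\Z_n$ be a symmetric union of classes modulo $Q$. Suppose that each class outside $X_0$ forms a coprime triple in $\Z_Q$ with two classes in $X_0$, possibly equal. If $|X\triangle X_0|=o(n)$ and $|X|\geq|X_0\setminus\{0\}|$, then $X=X_0\setminus\{0\}$ for large $n$.
\end{lemma}

\begin{proof}
Suppose that $|X\setminus X_0|=\varepsilon n>0$. Then $1/n\leq\varepsilon=o(1)$ and $|X_0\setminus X|\leq2\varepsilon n$. Write $d=\gcd(x,n)$. The mean of $(d/\phi(d))^2$ over $x\in\Z_n$ is a product of factors $1+O(\ell^{-2})$ over primes $\ell\mid n$, and so is bounded. Hence some $x\in X\setminus X_0$ with $0<x<n/2$ has $\phi(d)/d\gg\sqrt\varepsilon$. Put $e=(n-x)/d\geq2$.

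Choose a class modulo $Q$ for $y$ as in the hypothesis. Count the integers $0<y<n-x$ in this class with $\gcd(y,d)=1$, requiring also that $e\nmid y$ if $e$ is coprime to $n$. By the Chinese remainder theorem and inclusion--exclusion their number is at least
\[
\frac{n\phi(d)}{4Qd}-n^{o(1)}\gg\sqrt\varepsilon\,n\geq\sqrt n.
\]
Each gives a coprime triple $(x,y,n-x-y)$ whose last two entries lie in $X_0$, and of which $x$ is not a pivot. Transitive components cover only $n^{o(1)}$ of these triples, so all the others meet $X_0\setminus X$. Thus $\varepsilon n\gg\sqrt\varepsilon\,n$, a contradiction.
\end{proof}

\section{Degrees divisible by $3$}

Let $3\mid n$, let $X^*$ be given by Lemma~\ref{model}, and put $G=3\Z_{n_1\ell}$. Choose $w\equiv1\pmod3$ in the Sylow $3$-subgroup of $\Z_{n_1\ell}$. Set
\[
Y=(X^*-w)\cap G,\qquad Z=X^*\cap G,
\]
and let $\eta,\zeta$ be their densities in $G$. Then $2\eta+\zeta=3|X|/n+o(1)$. Translation by $w$ preserves divisibility by each prime other than $3$. Hence both $(Y,-Y,Z)$ and $(Y,Y,Y+3w)$ are free.

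\begin{proof}[Proof of Theorem {\rm B(a)}]
We may assume that either line 1 holds with $q$ fixed, or line 2 holds.

\medskip\noindent
\emph{Line 1.} By \eqref{big} we have $2\eta+\zeta\geq1+2/q-o(1)$, so $\eta\geq1/q-o(1)$. Corollary~\ref{corq} gives $3\eta\leq1+2/q$, and so $\zeta\geq1/3$ for large $n$. For $a\in G/qG$ let $Y_a,Z_a$ be the parts of $Y,Z$ in the class $a$, with relative densities $\eta_a,\zeta_a$. The second assertion of Corollary~\ref{corq} shows that $\eta_0,\zeta_0\to1$.

Let $a\neq0$. After translation into $qG$ by elements of the Sylow $q$-subgroup, both $(Y_a,-Y_a,Z_0)$ and $(Y_a,-Y_0,Z_{-a})$ are free. Corollary~\ref{corq} applied to the first gives $\eta_a\leq1/q+o(1)$. Lemma~\ref{small} with $r=q$, applied to the second, then gives $\frac83\eta_a+\zeta_a\leq1+o(1)$. Therefore
\[
q+2-o(1)\leq\sum_a(2\eta_a+\zeta_a)\leq q+2-\frac23\sum_{a\neq0}\eta_a+o(1).
\]
It follows that $\eta_a\to0$ and $\zeta_a\to1$ for $a\neq0$. Thus $|X\triangle X_0|=o(n)$, where $X_0=3\Z_n\cup q\Z_n$. Every unit modulo $3q$ is a sum of a multiple of $3$ and a multiple of $q$, so Lemma~\ref{exact} gives $X=X_0\setminus\{0\}$. Now \eqref{big} forces $t=1$.

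The only transitive component must contain every type with three entries all divisible by $3$, or all divisible by $q$. Let $s=O(\log n)$ be the least prime not dividing $n-3$. An element of type $[3,3s,n-3-3s]$ has a power moving exactly $3s$ points. By Lemma~\ref{prim}(c) the component is therefore some $W_d\cap A_n$. There are $\gg n^2$ types with three entries of greatest common divisor $3$, while the display in Lemma~\ref{imp} accounts for at most $n$ types. So $3\in\{d,n/d\}$, and in the same way $q\in\{d,n/d\}$. Hence $n=3q$, a contradiction.

\medskip\noindent
\emph{Line 2.} Here $2\eta+\zeta\geq4/3-o(1)$, so $\eta>1/7$. Proposition~\ref{kneser} gives $\eta\leq4/9$, so also $\zeta>1/7$. Write $G=P\times G'$, where $P$ is the Sylow $3$-subgroup. If $F\subseteq P$ has densities $d_0,d_1,d_2$ in the cosets of $3P$, put $b(F)=\frac13\sum_i\min(d_i,1-d_i)$. Give $F$ the weight $\mu(F)+b(F)/9$.

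Consider nonempty fibres of $Y,-Y,Z$ over an admissible triple of $G'$. By Kneser's theorem, either they meet at most four cosets of $3P$ in total, or their densities add up to at most $10/9$. In both cases their weights add up to at most $4/3$. Proposition~\ref{kneser} shows that the mean of $b$ over the fibres of $Y$, and of $Z$, is $o(1)$.

For $i\in P/3P$, let $Y_i\subseteq G'$ be the set of points over which $Y$ fills more than half of the coset $i$, and define $Z_i$ likewise. Up to $o(1)$, their densities $y_i,z_i$ are the densities of $X$ in the corresponding classes modulo $9$. Two sets which fill more than half of their cosets have a whole coset as their sum, so each $(Y_i,-Y_j,Z_{j-i})$ is free in $G'$. Since $z_1=z_2$, we may relabel so that $y_0\geq y_1\geq y_2$. We have $y_0+y_1+y_2\leq4/3+o(1)$ and
\begin{equation}\label{nine}
2(y_0+y_1+y_2)+z_0+2z_1\geq4-o(1).
\end{equation}
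In particular $z_1\geq1/6-o(1)$.

We apply Proposition~\ref{kneser} in $G'$ with $r=7$ and $\Lambda=9/7$. If $y_1\geq1/7$, then $y_0+y_1+z_1\leq9/7$, and so $2y_2+z_0\geq10/7-o(1)$. As $y_2\leq4/9+o(1)$, both $y_2$ and $z_0$ exceed $1/7$, and this contradicts the proposition. Thus $y_1<1/7$. Then $2y_0+z_0\geq10/7-o(1)$, and the proposition forces $z_0<1/7$.

Put $u=1-y_0$ and $v=1-z_1$. Lemma~\ref{small} gives $4y_1\leq u+v$ and $4z_0\leq2u$. The left side of \eqref{nine} is therefore at most $4-u/2-v$, so $u,v,y_1,y_2,z_0$ all tend to $0$. Hence $|X\triangle X_0|=o(n)$, where $X_0$ is defined by a unit multiple of $\{\pm1,\pm3\}$ modulo $9$. The triples $(0,1,-1)$, $(2,-1,-1)$ and $(4,-1,-3)$ verify the hypothesis of Lemma~\ref{exact}. So $|X|=4n/9$, contrary to \eqref{big}.
\end{proof}

\begin{proof}[Proof of Theorem D]
Line 2 is covered by Theorem B(a). In the other cases it suffices, by \eqref{count} and Theorem A, to prove that $3\mu(X^*)\leq1+2/q$. If $3\nmid n$, this follows from Corollary~\ref{corq} applied to $(X^*,X^*,X^*)$. In line 1 we need $2\eta+\zeta\leq1+2/q$, which is clear if $\eta<1/(q+1)$. Otherwise apply Corollary~\ref{corq} to $(Y,Y,Y+3w)$ if $\zeta\leq\eta$, and to $(Y,-Y,Z)$ if $\zeta>\eta$. For the last assertion note that, when $3\nmid n$, we have $g(n)\leq(n+1)/3$, and $g(n)=3n/10+1/2$ if $q=5$.
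\end{proof}

\section{Degrees with one small prime divisor}

\begin{proof}[Proof of Theorem {\rm B(b)}]
Put $r=2p+1$, $\theta=1/r$ and $s_0=(1+2\theta)/3$. Let $f(a)$ be the density of $X^*$ in the class $a\in\Z_p$. Then $f$ is even, and
\begin{equation}\label{sumf}
\sum_af(a)\geq\frac{p+1}3-o(1)
\end{equation}
by \eqref{big}. For each nonzero triple $(a,b,c)$ in $\Z_p$, the three fibres of $X^*$ are free in a group whose order has no prime divisor below $r$. By Proposition~\ref{kneser},
\begin{equation}\label{local}
f(a)+f(b)+f(c)\leq1+2\theta\quad\text{if all three values are at least }\theta.
\end{equation}

For $0<s<s_0$ put $A_s=\{f>1+2\theta-2s\}$ and $B_s=\{f\geq s\}\supseteq A_s$. Then
\[
\sum_af(a)=\int_0^{s_0}(2|A_s|+|B_s|)\,ds.
\]
As $ps_0<(p+1)/3$, some $s$ has $2|A_s|+|B_s|>p$. Then $A_s\neq\varnothing$, so $s>\theta$, and $A_s\times B_s\times B_s$ contains no nonzero triple by \eqref{local}. If $0\in A_s$ then $B_s=\{0\}$, which is too small. So there is no triple at all, and $|A_s|+2|B_s|\leq p+1$ by Kneser's theorem. It follows that $A_s=B_s=M$, say, with $|M|=(p+1)/3$. Moreover $M+M$ is the complement of $M$, of size $2|M|-1$. By Vosper's theorem $M$ is a progression $b_1,\dots,b_{|M|}$. The elements outside $M$ are the $-2b_i$ and the $-b_i-b_{i+1}$.

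Put $U=1-s_0=\frac23(r-1)\theta$ and $u_i=1-f(b_i)\in[0,U]$. By \eqref{local} and Lemma~\ref{small},
\[
f(-b_i-b_j)\leq\Psi(u_i+u_j),\qquad\text{where }\Psi(u)=\max(\theta u/U,\ u-1+2\theta).
\]
Hence $\sum_af(a)-|M|$ is at most
\[
\Phi(u)=\sum_i\Psi(2u_i)+\sum_{i<|M|}\Psi(u_i+u_{i+1})-\sum_iu_i.
\]
The function $\Phi$ is convex on the cube $[0,U]^{|M|}$ and vanishes at $0$. Also $\Psi(U)=\theta$ and $\Psi(2U)=s_0>2\theta$. Consider a vertex at which $k$ coordinates equal $U$, forming $R$ runs of consecutive indices. If $0<k<|M|$, then
\[
\Phi\leq(2k-R)s_0+2R\theta-kU=2k\theta-R(s_0-2\theta)\leq2|M|\theta-s_0=-\frac1{3r}.
\]
If $k=|M|$ then $\Phi=-1/(3r)$. By convexity $\Phi(u)\leq-\max_iu_i/(3rU)$. So \eqref{sumf} shows that $f\to1$ on $M$ and $f\to0$ off $M$. Lemma~\ref{exact} now gives $|X|=N(n)$, contrary to \eqref{big}.
\end{proof}

\begin{proof}[Proof of Corollary C]
The odd multiples of $3$ which lie in none of the families (a) with $\ell\leq L$ have density tending to $0$ as $L\to\infty$. So these families contribute density $1/3$ among the odd integers. The families (b) are pairwise disjoint and contain no multiple of $3$. The one belonging to $p$ has density $p^{-1}\prod(1-1/\ell)$ among the odd integers, the product being over the odd primes $\ell<2p$. For $p=5,11,17,23,29,41$ these densities add up to more than $0.168>1/6$.
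\end{proof}

For powers of a fixed prime we need a different argument.

\begin{lemma}\label{power}
Let $p\geq5$ be a fixed prime, and suppose that \eqref{big} holds along a sequence of powers $n$ of $p$. Then $p\equiv1\pmod3$, and $X$ contains $o(n^2)$ triples.
\end{lemma}

\begin{proof}
Apply the removal lemma to each nonzero triple of classes modulo $p$. This gives a symmetric set $S\subseteq X$ with no coprime triple and with $|X\setminus S|=o(n)$. Put $H=p\Z_n$. Let $Y$ be the largest intersection of $S$ with a coset other than $H$. Let $\eta$ be its density in that coset, and let $\zeta$ be the density of $S$ in $H$. Note that $(Y-Y)\cap S=\varnothing$.

Suppose that $S$ contains a triple $(x,y,z)$, necessarily in $H$. Let the stabilizer $K$ of $Y-Y$ have index $\kappa$ in $H$, and let $Y+K$ consist of $i$ cosets of $K$. The translates of $Y+K$ by $0,x,x+y$ are disjoint, so $3i\leq\kappa-1$. Kneser's theorem gives $\zeta\leq1-(2i-1)/\kappa$. Since $\eta\leq i/\kappa$,
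\begin{equation}\label{slices}
p\mu(S)\leq\zeta+(p-1)\eta\leq1+\frac1\kappa+(p-3)\eta\leq\frac p3-\frac{p-6}{3\kappa}.
\end{equation}

If $p\equiv2\pmod3$, this contradicts \eqref{big}, so $S$ has no triple. As $3\mu(S)\geq1+1/p-o(1)$, Kneser's theorem places $S$ in a symmetric union of $(p+1)/3$ classes modulo $p$ with no triple. The pairwise sums of these classes give all the other classes. Lemma~\ref{exact} yields $|X|=N(n)$, a contradiction.

So $p\equiv1\pmod3$. Suppose that $S$ contains at least $\delta n^2$ triples, with $\delta>0$ fixed. Then \eqref{slices} gives $\kappa\to\infty$ and $\eta\to1/3$. Some $x$ lies in triples $(x,y,z)$ of $S$ for all $y$ in a set $D$ of size at least $\delta n$. Each set $Y+x+y$ with $y\in D$ lies in the complement of $Y\cup(Y+x)$ in its coset, and this complement has density $1/3+o(1)$. So translation by any element of $D-D$ changes $Y$ in $o(n)$ points. The same holds for the subgroup generated by $D-D$, since each of its elements is a sum of $O(1/\delta)$ elements of $D-D$. Up to $o(n)$ points, $Y$ is thus a union of cosets of a subgroup whose index is a bounded power of $p$. This is incompatible with $\eta\to1/3$.
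\end{proof}

\section{Prime powers and degrees with $\phi(n)$ close to $n$}

In the remaining cases $X$ has density close to $1/3$, and we show that it resembles the middle third of a circle. As in the work of Green and Ruzsa \cite{GR}, the circle is found from the most negative Fourier coefficient.

\begin{lemma}\label{circle}
Let $\gcd(n,30)=1$, and let $S\subseteq\Z_n$ be symmetric, with no triple, and of density $\alpha\geq1/3-o(1)$. Then there is a surjective homomorphism $s:\Z_n\to\Z_m$ such that, with $0\leq s(y)<m$, we have $s(y)/m\geq1/3-o(1)$ uniformly for $y\in S$.
\end{lemma}

\begin{proof}
The normalized Fourier coefficients of $S$ are real. Their squares add up to $\alpha$ and their cubes add up to $0$. So the least of them is $-\lambda$ with $\lambda\geq\alpha^2/(1-\alpha)\geq\alpha/2-o(1)$. Write the corresponding character as $\exp(2\pi is(y)/m)$, where $m\geq7$ is its order. Call $s(y)/m$ the \emph{position} of $y$. Let $x\in S$ have least position $\theta$, so that all positions of $S$ lie in $[\theta,1-\theta]$.

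At this character, the coefficient of a set of density $\beta$ has modulus at most $\sin(\pi\beta)/(m\sin(\pi/m))$. To see this, spread each position uniformly over an arc of length $1/m$, and compare with an arc of length $\beta$. The disjoint union $S\cup(S+x)$ has density $2\alpha$, and its coefficient has modulus $2\lambda\cos\pi\theta$. Hence
\[
\cos\pi\theta\leq\frac{3\sqrt3}{14\sin(\pi/7)}+o(1)<0.86,
\]
and so $\theta>0.17$.

Suppose that $\theta$ stays below $1/3$ by a fixed amount. The elements with positions in $[\theta,1-\theta]$ split into $\theta n$ chains $y,y+x,y+2x,\dots$, starting at the positions in $[\theta,2\theta)$. Each chain has at most four terms, and no two consecutive terms lie in $S$. Let $bn$ chains contain two elements of $S$. Then $b\geq\alpha-\theta>0$. The first of the two elements has position in $[\theta,1-3\theta]$. As $m$ is odd, we get $\theta<1/4$ and $b\leq1-4\theta+1/m\leq2(1-4\theta)$. Hence $\theta\leq5/21+o(1)<0.24$.

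The values of $-\cos(2\pi s(y)/m)$ at two terms of a chain which differ by $2x$ add up to at most $2\cos2\pi\theta$. If the terms differ by $3x$ the sum is negative, because $\cos3\pi\theta<0$ and their mean position lies in $(1/4,3/4)$. Therefore
\[
\alpha/2-o(1)\leq\lambda\leq\alpha-2b+2b\cos2\pi\theta\leq\alpha-4(\alpha-\theta)\sin^2\pi\theta.
\]
This gives $8(1-3\theta)\sin^2\pi\theta\leq1+o(1)$. The left side is strictly log-concave on $[1/6,1/4]$ and equals $1$ at both ends. Its minimum on $[0.17,0.24]$ thus exceeds $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem {\rm B(c)} and {\rm (d)}]
If either part fails, then by part (a) and Lemma~\ref{power} there is a sequence of degrees satisfying \eqref{big} and one of the following.
\begin{itemize}
\item[(I)] $\phi(n)/n\to1$. Then the sum $\sigma$ of the reciprocals of the prime divisors of $n$ tends to $0$.
\item[(II)] $n$ is a power of a fixed prime $p\equiv1\pmod3$, and $n\to\infty$.
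\end{itemize}
In both cases $X$ contains $o(n^2)$ triples; in case (I) this is because at most $\sigma n^2$ triples in $\Z_n$ are not coprime. Apply the removal lemma, and then Lemma~\ref{circle}, to obtain $s$ and $m$. Put $h=n/m$, and give $y\in\Z_n$ the \emph{label} $a(y)=3s(y)-m$. Labels are congruent to $-m$ modulo $3$, and $a(y)\equiv cy\pmod m$ for some unit $c$ modulo $m$.

Let $M=\{y:0<a(y)<m\}$. This set is symmetric and has no triple. Its size is $(n+h)/3$ if $m\equiv2\pmod3$, and $(n-h)/3$ if $m\equiv1\pmod3$. We have $m\to\infty$. This is clear in case (I), and in case (II) a bounded $m$ would give $|X|\leq(1-1/m)n/3+o(n)$. It follows that $|X\triangle M|=o(n)$.

If $h=1$, delete from $X$ the element with label $-d$, and its negative, for each component $W_d\cap A_n$. Call the resulting set $X'$, so that $|X|\leq|X'|+2t_1$. If $h>1$ put $X'=X$.

Suppose first that $X'\subseteq M$. If $m\equiv2\pmod3$ then $m$ has a prime divisor congruent to $2$ modulo $3$. So in every case $|M|\leq N(n)$, with equality only if $m$ is prime. Thus \eqref{big} requires $h=1$, $t_1=t\geq1$ and $n=m$ prime, which is impossible.

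We may therefore choose $x\in X'$ with least label $-j<0$. Put $d=\gcd(x,n)$.

\medskip\noindent
\emph{Step 1: $j=o(m)$.} Suppose that $j\gg m$. There are $jh/3+o(n)$ triples $(x,y,z)$ with $y,z\in M$, and at least $2jh/7-o(n)$ of them are coprime. All but $o(n)$ of these lie in $X$, and hence are covered by a component $W_d\cap A_n$ with pivot $x$. For each of the two choices of $e$ in \eqref{pivot}, the integers $0<u<d$ with $eu\in M$ form a sum-free set, so there are at most $d/2$ of them. Hence $d\geq(2/7-o(1))jh$.

In case (I) this is impossible, as $d=o(n)$. In case (II) we have $d\leq n/7$, so $j<m$ and $d=\gcd(j,m)$. Write $j=kd$. Then $kh\leq3$ and $k\equiv h\equiv1\pmod3$, so $k=h=1$. But then $x$ was deleted, a contradiction.

\medskip\noindent
\emph{Step 2: reduction to a count of triples.} Let $R$ be the number of triples $(x,y,z)$ in $X'$. In any such triple the labels of $y$ and $z$ lie in $[-j,2j]$ and add up to $j$. As in Lemma~\ref{circle}, the set $X'$ is contained in $(n-jh)/3$ chains with difference $x$. These now have at most two terms each, so
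\[
|X'|\leq(n-jh)/3+R.
\]
We shall prove that
\begin{equation}\label{R}
R\leq\frac{jh}3+\begin{cases}2t_2&\text{if }h=1,\\ 2t&\text{if }h>1.\end{cases}
\end{equation}
This gives $|X|\leq n/3+2t$, contrary to \eqref{big}.

\medskip\noindent
\emph{Step 3: triples with pivot $x$.} Suppose that $h=1$ or that case (II) holds. Then $d=\gcd(j,m)$; write $j=kd$. Fix one of the two choices of $e$ in \eqref{pivot}. We count the $u$ for which $y=eu$ has label in $[-j,2j]$. From $ced\equiv j\pmod m$ we get $ce\equiv k+wm/d\pmod m$ for some integer $w$, and so
\[
a(y)\equiv ku+wum/d\pmod m.
\]
If $d\mid w$ then $a(y)=ku$, so $u$ lies in one class modulo $3$. This leaves at most $\lceil(d-1)/3\rceil$ values. If $d\nmid w$ then $wu/d$ is not an integer, as $\gcd(u,d)=1$, but it is within $2j/m$ of an integer. This leaves at most $4dj/m=o(j)$ values. When $h=1$, at most one choice of $e$ has $d\mid w$. Moreover, when $h=1$ and $W_d\cap A_n$ is a component, we have $k\geq2$ by the definition of $X'$.

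\medskip\noindent
\emph{Step 4: case {\rm(I)}.} For each prime $\ell\mid n$, at most $3jh/\ell$ multiples of $\ell$ have labels in $[-j,2j]$; when $\ell\mid m$ we use here that $0$ is not a label. So $y$ or $z$ is a non-unit in at most $6\sigma jh=o(jh)$ of the triples. Primitive components cover at most $2t_2$ of the others, by Lemma~\ref{prim}(b). The rest are covered by a component $W_d\cap A_n$ with pivot $x$.

If $h=1$ and such triples exist, then $j\geq2d\geq2/\sigma$, and Step 3 bounds their number by $(1/6+o(1))j$. If $h>1$, then for each $e$ each of the $j+1$ possible labels allows at most $d/m+1$ values of $u$. Since $d/m\leq\sigma h$ and $1\leq\sigma h$, there are $o(jh)$ such triples. This proves \eqref{R}.

\medskip\noindent
\emph{Step 5: case {\rm(II)}.} Here $j\equiv1\pmod3$ and $p\geq7$. Set aside the at most $2t_2$ coprime triples covered by primitive components.

Suppose that $p\mid j$. At most $(j/7+1)h\leq jh/3$ triples are not coprime. Any others have pivot $x$, and if there are any then $W_d\cap A_n$ is a component. If $h=1$ this gives $k\geq4$ and $j\geq28$, and by Step 3 the total is at most
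\[
j/7+1+j/12+o(j)\leq j/3.
\]
If $h>1$ then $h\geq7$, and the total is at most
\[
(j/7+1)h+2(j-1)/3+o(j)\leq jh/3+2\leq jh/3+2t_1.
\]

Suppose finally that $p\nmid j$. Each remaining triple has pivot $y$ or $z$, whose label $b$ is a multiple of $p$. There are at most $2(j/7+1)h$ such triples, which is at most $jh/3$ if $j\geq42$. So let $j<42$. Write the pivot as $-ed'$, where $d'=\gcd(b,m)$, and write $x=eu$ as in \eqref{pivot}. Then $bu\equiv jd'\pmod m$. Both sides are bounded, so $bu=jd'$. Thus $b>j$, and $b$ determines $d'$, $u$ and $e$ modulo $n$. Each $b$ therefore accounts for at most two triples. Also $b\leq2j$ and $b\equiv2p\pmod{3p}$. If any such $b$ exists then $j>p$, so $j\geq10$, and the number of triples is at most $2(j/21+1)\leq j/3$. This proves \eqref{R}, and completes the proof.
\end{proof}

\end{document}
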